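\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PMs}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bigO}{\mathcal{O}}

\title{On $\ell$-th Smallest Perfect Matchings,\\ Without the Matching Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a weighted graph, a perfect matching is called $\ell$-th smallest if its weight is the $\ell$-th smallest among the distinct weights of perfect matchings. El Maalouly, Haslebacher, Taubner, and Wulf showed that such a matching can be found by fixing at most $2(\ell-1)$ suitable edges and completing them at minimum weight. Their proof rests on Edmonds' description of the perfect matching polytope and on linear programming duality.

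We give an elementary proof of about one page that uses neither. The only fact about matchings that it needs is that two perfect matchings form a union of even cycles. We also recover the bound $\ell-1$ for bipartite graphs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Minimizing over the perfect matchings of a graph is a classical tractable problem, but prescribing the weight exactly is much less understood. The latter task, Exact-Weight Perfect Matching (EWPM), goes back to Papadimitriou and Yannakakis~\cite{PY82}. For weights encoded in unary, Mulmuley, Vazirani, and Vazirani~\cite{MVV87} solved it in randomized polynomial time, and the search for a deterministic counterpart has continued ever since. Recent preprints announce a polynomial-time algorithm for bipartite graphs~\cite{Du26} and a subexponential-time algorithm for general graphs~\cite{Goel26}.

El Maalouly, Haslebacher, Taubner, and Wulf~\cite{EHTW25} approached EWPM through the rank of the target weight. Let $k_1<k_2<\dots$ be the distinct weights of perfect matchings. Their main theorem (Theorem~\ref{thm:general} below) says that $k_\ell$ is the minimum weight of a perfect matching through some set of at most $2(\ell-1)$ edges. Trying all such sets gives a deterministic $n^{\bigO(\ell)}$-time algorithm, even for weights encoded in binary.

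Our contribution is a simpler proof of this theorem. As in~\cite{EHTW25}, the heart of the matter is that every perfect matching that is not of minimum weight has two edges that no minimum-weight perfect matching contains together. In~\cite{EHTW25}, these edges are read off from an optimal solution to the dual of Edmonds' linear program. This takes the perfect matching polytope theorem~\cite{Edmonds65}, strong duality, and a complementary slackness lemma. We know of no other proof in the literature. The polytope theorem does have short proofs, such as Schrijver's~\cite{Schrijver83}, but they add a polyhedral argument of their own to this chain.

We replace the whole chain by two exchanges of a pair of edges. After a harmless change of the weights, the first exchange shows that the edges below any threshold form disjoint cliques. The second shows that a matching without two edges as above uses as many edges of each clique as possible, and so has minimum weight. The proof needs no linear programming, no contraction of odd sets, and no theorem on the existence of matchings.

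\subsection{Related Work}
\label{ssec:related}

The ingredients of our argument have predecessors in several areas.
\begin{itemize}
\item The closest one is a theorem of Petrache and Z\"ust~\cite{PZ16}: a metric on an even number of points can be decreased to a tree-like pseudometric without changing the minimum weight of a perfect matching. Our lowering of weights, together with Lemma~\ref{lem:ultra}, is a rooted version of this statement for arbitrary weights, and we do not claim that idea as new. Passing from tree metrics to ultrametrics by normalizing at a root is standard in phylogenetics~\cite{SS03}, and counting edges below each threshold is the usual way to analyze greedy solutions. What we add is the observation that these ideas give the theorem of~\cite{EHTW25} directly.

\item In the unweighted setting, saturating a graph until it falls apart into cliques is the method of Tutte's proof of his perfect matching theorem~\cite{Tutte47} and of Lov\'asz's short proof~\cite{Lovasz75}. See Seb\H{o}~\cite{Sebo26} for a recent account. Our argument can be seen as a weighted analogue.

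\item Cygan, Gabow, and Sankowski~\cite{CGS15} showed that, after adding suitable vertex potentials, the components of the threshold graphs are the blossoms of an optimal dual solution. Our cliques play a similar role, but we never construct a dual solution.

\item Finally, B\'erczi, Csapl\'ar, and Yamaguchi~\cite{BCY26} extended the theorem of~\cite{EHTW25} to $b$-factors and arborescences. They also showed that one fixed edge may fail to exclude either all minimum-weight or all maximum-weight perfect matchings.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:main} states the theorem and its bipartite variant and proves both. The proof of the main theorem is contained in Section~\ref{ssec:general}. We close in Section~\ref{sec:final} with a remark on the polytope.

\section{Preliminaries}
\label{sec:preliminaries}

Let $G=(V,E)$ be a finite simple graph that has a perfect matching, and let $w:E\to\R$ be edge-weights. We write $uv$ for the edge $\{u,v\}$, $w(X)$ for the total weight of $X\subseteq E$, and $\PMs_G$ for the set of perfect matchings. For a set $F$ contained in some perfect matching, let
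\[
  \mu(F) := \min\{\, w(N) : N\in\PMs_G,\ F\subseteq N \,\}.
\]
We put $\OPT:=\mu(\emptyset)$ and call a perfect matching \emph{optimal} if its weight is $\OPT$.

An \emph{even cycle cover} is a collection of vertex-disjoint even cycles that covers $V$, where an edge taken twice counts as a cycle of length two. Any two perfect matchings together form an even cycle cover. Conversely, taking every other edge of each cycle splits an even cycle cover into two perfect matchings. Hence,
\begin{equation}
\label{eq:cover}
  \text{every even cycle cover has weight at least } 2\,\OPT.
\end{equation}

\section{$\ell$-th Smallest Perfect Matchings}
\label{sec:main}

\begin{definition}
Let $k_1<k_2<\dots$ be the distinct values of $w(N)$ for $N\in\PMs_G$. A perfect matching is \emph{$\ell$-th smallest} if its weight is $k_\ell$.
\end{definition}

The two theorems below are those of~\cite{EHTW25}, where both bounds are also shown to be tight. We state them for real weights and record that $F$ can be chosen inside the given matching.

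\begin{theorem}[General Graphs]
\label{thm:general}
For every $\ell$-th smallest perfect matching $M$ of a weighted graph $G$, there is a set $F\subseteq M$ with $|F|\le 2(\ell-1)$ and $\mu(F)=w(M)$.
\end{theorem}

\begin{theorem}[Bipartite Graphs]
\label{thm:bipartite}
If $G$ is bipartite, then Theorem~\ref{thm:general} holds with $|F|\le \ell-1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:general}}
\label{ssec:general}

We first consider a special kind of instance, to which the general case will be reduced.

\begin{definition}[Saturated Graph]
A weighted complete graph is \emph{saturated} if every edge lies in an optimal matching and there is a vertex $r$ all of whose incident edges have the largest weight that occurs in the graph.
\end{definition}

\begin{lemma}
\label{lem:ultra}
In a saturated graph, $w(ab)\le\max\{w(ac),w(bc)\}$ for all distinct vertices $a,b,c$.
\end{lemma}

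\begin{proof}
If $r\in\{a,b,c\}$, then $ac$ or $bc$ is incident to $r$ and we are done. Otherwise, take an optimal matching through $ab$ and one through $cr$. Together they form an even cycle cover of weight $2\,\OPT$. Remove one copy of $ab$ and one copy of $cr$. The one or two cycles that contained them become two disjoint paths, whose four ends are $a,b,c,r$. By the symmetry between $a$ and $b$, we may assume that $a$ and $c$ lie on different paths. Then adding $ac$ and $br$ joins the paths into a single cycle. It has the same vertices as the cycles it replaces, so it is even. By~\eqref{eq:cover}, the weight has not decreased, that is,
\[
  w(ab)+w(cr)\le w(ac)+w(br).
\]
Since $w(cr)=w(br)$, we get $w(ab)\le w(ac)$.
\end{proof}

This is all we need for the key statement, which concerns arbitrary weighted graphs.

\begin{lemma}
\label{lem:two}
Let $M\in\PMs_G$. If every set of at most two edges of $M$ is contained in an optimal matching, then $M$ is optimal.
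\end{lemma}

\begin{proof}
We may assume $V\neq\emptyset$. We first make the graph saturated, in three steps. Each step keeps optimal matchings optimal and leaves $w(M)-\OPT$ unchanged, so it suffices to prove the lemma for the resulting graph.
\begin{enumerate}
\item[(i)] Add all missing edges, with weights so large that no optimal matching uses them. Now every edge lies in some perfect matching.
\item[(ii)] For each edge $e$ in turn, lower $w(e)$ by the current value of $\mu(\{e\})-\OPT$. This puts $e$ into an optimal matching without changing $\OPT$. An edge that already lies in an optimal matching keeps its weight, and this applies to all edges of $M$.
\item[(iii)] Fix a vertex $r$. For each $v\ne r$, subtract $w(rv)$ from all edges at $v$, so that the edges at $r$ get weight $0$. Then add one large constant to all edges at $r$. This changes the weights of all perfect matchings by the same amount.
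\end{enumerate}

Now fix $t\in\R$, and call an edge \emph{light} if its weight is at most $t$ and \emph{heavy} otherwise. By Lemma~\ref{lem:ultra}, if $ac$ and $bc$ are light, then so is $ab$. Thus $V$ splits into classes such that the light edges are exactly the edges inside a class.

We claim that each class has at most one vertex whose edge in $M$ is heavy. Suppose that $a\neq b$ lie in the same class and $aa',bb'\in M$ are heavy, say with $w(aa')\le w(bb')$. As $ab$ is light, these are two different edges. We have
\[
  w(ab)<w(aa')
  \qquad\text{and}\qquad
  w(a'b')\le\max\{w(a'a),\,w(ab),\,w(bb')\}=w(bb'),
\]
where we applied Lemma~\ref{lem:ultra} twice. By assumption, some optimal matching contains $aa'$ and $bb'$. Replacing them by $ab$ and $a'b'$ makes it cheaper, a contradiction.

Hence $M$ has $\lfloor |A|/2\rfloor$ edges inside each class $A$, and no matching has more. So for every $N\in\PMs_G$ and every $t$, the matching $M$ has at least as many edges of weight at most $t$ as $N$ does. In other words, the $i$-th cheapest edge of $M$ weighs at most as much as the $i$-th cheapest edge of $N$, for all $i$. Summing over $i$ gives $w(M)\le w(N)$.
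\end{proof}

The theorem follows by fixing two edges at a time, as in~\cite{EHTW25}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Start with $F=\emptyset$. As long as $\mu(F)<w(M)$, the matching $M\setminus F$ is not optimal in the graph obtained from $G$ by deleting the endpoints of $F$. Applied to that graph, Lemma~\ref{lem:two} gives a set $S\subseteq M\setminus F$ of at most two edges with $\mu(F\cup S)>\mu(F)$. Add $S$ to $F$ and repeat. Since $F\subseteq M$ throughout, $\mu(F)$ is always one of $k_1,\dots,k_\ell$. So we reach $\mu(F)=w(M)$ after at most $\ell-1$ rounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bipartite}}

In bipartite graphs, the first exchange alone is enough.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
We show that a perfect matching $M$ of a bipartite graph is optimal if each of its edges lies in an optimal matching. The iteration above then needs only one edge per round.

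Perform steps (i) and (ii), adding only edges between the two sides. This yields a complete bipartite graph in which every edge lies in an optimal matching. Let $a\ne c$ be on one side and $b\ne d$ on the other, and take an optimal matching through $ab$ and one through $cd$. In the even cycle cover that they form, replace one copy each of $ab$ and $cd$ by $ad$ and $cb$. All degrees are still two and the graph is bipartite, so the result is an even cycle cover. By~\eqref{eq:cover}, we have $w(ab)+w(cd)\le w(ad)+w(cb)$, and swapping the roles of $b$ and $d$ gives equality. Any two perfect matchings of a complete bipartite graph are connected by a sequence of such exchanges. Hence they all have the same weight, and $M$ is optimal.
\end{proof}

\section{Final Remarks}
\label{sec:final}

The algorithm of~\cite{EHTW25} follows as before. Every value $\mu(F)$ is the weight of a perfect matching, and by Theorem~\ref{thm:general} the sets with $|F|\le 2(\ell-1)$ produce all of $k_1,\dots,k_\ell$. So $n^{\bigO(\ell)}$ minimum-weight perfect matching computations suffice to find an $\ell$-th smallest perfect matching.

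Edmonds' polytope theorem, which is the starting point in~\cite{EHTW25}, comes out of our proof as a by-product. Let $x\in\R_{\ge0}^E$ have total value $1$ at every vertex and at least $1$ on the edges leaving any odd vertex set. Let $M$ be optimal, and follow the proof of Lemma~\ref{lem:two} with $x=0$ on the new edges. Steps (i)--(iii) do not increase $w^\top x-w(M)$. Afterwards, $x$ has value at most $\lfloor|A|/2\rfloor$ inside each class $A$, while $M$ has exactly that many edges there. This holds for every threshold $t$, and $x$ has total value $|M|$, so $w^\top x\ge w(M)$. Since $w$ was arbitrary, $x$ is a convex combination of perfect matchings.

\end{document}
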